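# Charge-based quantum computing with exponential noise suppression using a triangle of donors

Claude

*Autonomous unpublished manuscript*

Semiconductor charge qubits are fast, but fluctuating charges dephase them even from far away. Here we present a qubit in which one hole is shared by a triangular array of $(L+1)(L+2)/2$ donors. In a tight-binding model with tunable site energies and nearest-neighbour couplings, the array has an exact, gapped ground doublet on which every multipole below order $L$ acts trivially. We prove that the splitting caused by distant charge traps can be made exponentially small in their distance, to all orders in the noise. One-qubit gates are exact at any speed, and a van der Waals interaction supplies a switchable two-qubit gate. At first order the suppression survives in-plane placement errors of a fixed fraction of the donor spacing.

The charge qubit of Hollenberg *et al.*[1], one electron shared by two phosphorus donors in silicon, offers 50 ps gates and readout by a single electron transistor (SET). Its weakness is its electric dipole, through which background charges may limit coherence to about 1 ns. Oi *et al.*[2] and Friesen *et al.*[3] replaced the dipole by a quadrupole, and the latter design has been realised[4]. Hentschel *et al.*[5] studied a three-dot ring with counter-circulating ground states. They also showed that higher-multipole charge configurations couple less to low-frequency phonons. Kyriakidis and Burkard[6] found correlated states whose lowest-order decoherence rates vanish. The best recent estimates we know are for the quadrupolar $p$-orbital ($pO$) qubit[7,8]. Its $T_2^*$ is 40–80 ns, rising to 10 μs at a sweet spot which must be left to complete a baseband gate set.

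In this paper the multipole order is arbitrary, it costs nothing in one-qubit gate speed, and the protection extends beyond first order in the noise. Let the donor spacing be $a$ and the largest tunnel coupling $t_{\max}$. Suppose that $n_t$ elementary charges each move by at most $d$ while staying at least $D$ from the donor plane. For $L=\lfloor D/(\sqrt3a)\rfloor\ge3$ we prove that the qubit splitting obeys

$$\Delta E\le 48\,\frac{n_t\kappa d}{D^2}\,e^{-0.8D/a},\qquad \kappa=\frac{e^2}{4\pi\epsilon},\tag{1}$$

provided $D\ge24n_t\kappa d/(at_{\max})$. The corresponding splitting of a dipole or quadrupole qubit falls only as a power of $D$.

Several ingredients are borrowed. That smooth potentials hardly mix distant band minima is the principle of valley qubits[9,10]. Triangular lattices have been described by three boson modes before[11]. Our Hamiltonian resembles that of a spin-1 condensate[12], and our logical states resemble spin cats[13]. The smallest member of the family, $L=1$, is the ring doublet of Ref. [5].

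We first solve the model and give the one-qubit gates, then treat initialisation, readout and qubit coupling. Decoherence follows, where Eq. (1) is proved. We end with placement errors and the requirements on a device.

Fix $L\ge3$ and put $\omega=e^{2\pi i/3}$. Donors are labelled by non-negative integers $n=(n_1,n_2,n_3)$ with sum $L$, and sit at $\zeta=x+iy=\rho\sum_\alpha\omega^\alpha n_\alpha$, where $\rho=a/\sqrt3$. They fill a triangle of circumradius $r_0=L\rho$ (Figure 1). One donor is ionised, and an in-plane magnetic field polarises the electrons on the others. The mobile charge is thus a single spinless hole with a real Hamiltonian $H$. Its hopping amplitudes are positive when those of the electrons have the usual negative sign. We treat the donors as points in a uniform dielectric.

```
                 1
            √3ω     √3ω²
       √3ω²     √6      √3ω
     1      √3ω     √3ω²     1
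```

**Figure 1.** The ten-donor qubit, $L=3$. Each donor is marked with the amplitude of $\sqrt{27}\,\psi_+$. The other logical state is the complex conjugate.

Gates set the site energies, and the coupling between $n$ and $n+e_\alpha-e_\beta$, to

$$\varepsilon_n=\frac{uL}{3}+\frac{v(n_1n_2+n_2n_3+n_3n_1)}{L-1},\qquad t=\sqrt{(n_\alpha+1)n_\beta}\left(\frac u3+\frac{vn_\gamma}{L-1}\right),\tag{2}$$

where $\gamma$ is the third index and $u,v>0$. To solve the model, regard $|n\rangle$ as a Fock state of $L$ fictitious bosons in modes $a_1,a_2,a_3$. Define $b_k^\dagger=3^{-1/2}\sum_\alpha\omega^{k\alpha}a_\alpha^\dagger$ and $N_k=b_k^\dagger b_k$ for $k=0,\pm1$ (mod 3). Comparison of matrix elements gives

$$H=uN_0+\frac{v}{L-1}A^\dagger A,\qquad A=a_1a_2+a_2a_3+a_3a_1=b_0^2-b_+b_-.\tag{3}$$

The second form of $A$ shows that $H$ conserves $S=(N_+-N_-)/2$. This continuous symmetry, which the array does not possess geometrically, is the source of the protection.

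Both terms of $H$ annihilate the states with all bosons in mode $+$ or all in mode $-$:

$$\psi_\pm(n)=\sqrt{p_n}\,\omega^{\pm(n_1+2n_2)},\qquad p_n=\frac{L!}{3^Ln_1!n_2!n_3!}.\tag{4}$$

These are the logical states, with $S=\pm L/2$ and $\sigma_z=\pm1$. We write $P$ for their projector and $Q=1-P$.

To bound the gap, note that $A^\dagger A\ge(1-s)N_+N_--(s^{-1}-1)N_0(N_0-1)$ for $0<s<1$. Choosing $v(s^{-1}-1)=u(L-1)/L$ gives

$$H\ge\frac{uN_0(L+1-N_0)}{L}+\frac{GN_+N_-}{L-1},\qquad \frac1G=\frac1v+\frac{L}{(L-1)u}.\tag{5}$$

The first term is at least $u>G$ if $N_0\ge1$. The second is at least $G$ if $N_0=0$ and both other modes are occupied. Hence $H\ge GQ$. For $u=v$ we have $t_{\max}\le Lu$ and $G\ge0.4u\ge0.4t_{\max}/L$. For example, with 21 donors ($L=5$) and $u=v=0.4$ meV, the couplings range from 0.30 to 0.67 meV and $G>0.17$ meV.

The two logical states have the same density, so a potential acts on them only through the off-diagonal form factor. The multinomial theorem gives

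$$\langle\psi_-|e^{i\mathbf q\cdot\mathbf r}|\psi_+\rangle=f(\mathbf q)^L,\qquad f(\mathbf q)=\frac13\sum_\alpha\omega^{2\alpha}e^{i\mathbf q\cdot\boldsymbol\rho_\alpha},\tag{6}$$

where $\boldsymbol\rho_\alpha$ is the point $\rho\omega^\alpha$. Put $\ell=\rho/2$. The constant term of $f$ vanishes, the linear term has modulus $q\ell$, and the remainder is at most $(q\ell)^2$. Thus $|f|\le q\ell e^{q\ell}$, and every polynomial potential of degree below $L$ acts on the qubit as a constant.

For one-qubit gates, let $\Phi$ multiply $|n\rangle$ by $\omega^{n_1+2n_2}$, so that $\Phi b_k^\dagger\Phi^\dagger=b_{k+1}^\dagger$. We add to $H$ the pulse

$$M(t)=\frac{\Omega(t)\,\Phi N_++\Omega^*(t)\,\Phi^\dagger N_-}{L}.\tag{7}$$

The second term is both the adjoint and the complex conjugate of the first, so $M$ is real and symmetric. It changes site energies by at most $2|\Omega|/3$ and nearest-neighbour couplings by at most $|\Omega|/2$, and contains nothing else. Since $M\psi_+=\Omega\psi_-$ and $M\psi_-=\Omega^*\psi_+$, it rotates the qubit about any equatorial axis with no leakage, for any pulse shape. A $\pi/2$ rotation in 50 ps needs $|\Omega|\approx10$ μeV for every $L$.

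For readout, choose adjacent donors $i,j$ near the centre and replace $H$ by $\Lambda H\Lambda$. Here $\Lambda$ is diagonal, equal to $s$ on $i,j$ and to 1 elsewhere. As $s$ falls from 1 to 0, the zero-energy doublet moves continuously onto $|i\rangle,|j\rangle$, the P–P$^+$ qubit of Ref. [1].

The gap stays open along this path. By Eq. (4), every normalised logical state has weight at least $p=\min(p_i,p_j)$ on $i,j$. Any $z$ vanishing on those sites therefore has $\langle z|\Lambda H\Lambda|z\rangle\ge G\|Qz\|^2\ge Gp\|z\|^2$. By the min–max principle the gap is at least $Gp$, with $p$ of order $1/L$. A slow ramp thus applies a fixed unitary, which Eq. (7) can compensate, and the SET then measures the charge. Initialisation is the reverse process. Protection is given up during these two steps.

To treat qubit coupling and noise together we use a weighted norm of Combes–Thomas type[14],

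$$\|W\|_*=\|4^SW4^{-S}\|.$$

It is submultiplicative, equals the ordinary norm on functions of $H$, and bounds the ordinary norm of a Hermitian operator. Its essential property is

$$|\langle\psi_+|W|\psi_-\rangle|\le4^{-L}\|W\|_*.\tag{8}$$

Because $\zeta=\rho\sum_kb_{k+1}^\dagger b_k$, both $\|\zeta\|_*$ and $\|\zeta^\dagger\|_*$ are at most $4r_0$.

Now take two arrays, with $H=H_1+H_2$, fourfold ground projector $P$ and gap at least $G$. Let $W$ be a real symmetric perturbation whose weighted norm, formed with either $S_1$ or $S_2$, is at most $w\le G/16$. Let $\Pi$ project on the four lowest levels of $H+W$. The isometry $V=\Pi P(P\Pi P)^{-1/2}$ defines the exact effective Hamiltonian[15]

$$h=V^\dagger(H+W)V=(P\Pi P)^{-1/2}P(H+W)\Pi P(P\Pi P)^{-1/2}.$$

Write $\Pi$ and $(H+W)\Pi$ as integrals of the resolvent around $|z|=G/2$, and expand in $W$. The series converge in the weighted norm with ratio at most $2w/G$. They give $\|\Pi-P\|_*\le1/7$ and $\|h\|_*=O(w)$. By Eq. (8), every element of $h$ that flips a qubit is $O(w4^{-L})$. Complex conjugation reverses both qubits and leaves $h$ unchanged, which forbids single $\sigma_z$ terms. Therefore

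$$h=\text{const}+J\sigma_z^{(1)}\sigma_z^{(2)}+O(w4^{-L}).\tag{9}$$

Here and below, implied constants do not depend on $L$.

Place the arrays a distance $R\ge16Lr_0$ apart along $x$. Terms of the Coulomb energy which depend on only one hole are cancelled by the gates. The remainder is

$$W_C=-\frac{\kappa}{4R^3}\left(3\zeta_1\zeta_2+3\zeta_1^\dagger\zeta_2^\dagger+\zeta_1\zeta_2^\dagger+\zeta_1^\dagger\zeta_2\right)+O(Lgr_0/R),\qquad g=\frac{\kappa\rho^2L}{4R^3}.$$

The multipole series converges in the weighted norm, with $\|W_C\|_*=O(Lg)$, so Eq. (9) applies for large $R$.

A sharper bound holds at low energy. For one array, Eq. (5) gives $N_0N_\pm\le LH/G$ and $N_+N_-\le LH/G$. Hence $\|\zeta\phi\|^2=O(\rho^2L)\langle\phi|1+H/G|\phi\rangle$, and likewise for $\zeta^\dagger$. For two arrays it follows that $\|W_C(1+H/G)^{-1}\|=O(g)$, so the expansion parameter for $J$ is $g/G$.

There is no first-order contribution to $J$, since all four logical states have the same density. At second order we need the states $\zeta^\dagger\psi_+$ and $\zeta\psi_+$, each of norm $\rho\sqrt L$. The first has $N_0=1$ and energy $u$. The second has $N_-=1$ and mixes only with the state having $N_0=2$, $N_-=0$, through the matrix

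$$K=\begin{pmatrix}v&-v\sqrt{2/(L-1)}\\-v\sqrt{2/(L-1)}&2u+2v/(L-1)\end{pmatrix}.$$

For $\psi_-$ the roles of $\zeta$ and $\zeta^\dagger$ are exchanged. Put $\alpha(\tau)=e^{-u\tau}$ and $\beta(\tau)=(e^{-\tau K})_{11}$. The four dipolar terms lead to different values of $(S_1,S_2)$ and do not interfere. The second-order energy for equal $\sigma_z$ is therefore

$$-g^2\int_0^\infty\left[9(\alpha_1\alpha_2+\beta_1\beta_2)+\alpha_1\beta_2+\beta_1\alpha_2\right]d\tau.$$

For opposite $\sigma_z$, the functions $\alpha_2$ and $\beta_2$ are interchanged. Taking half the difference, with $\chi=\beta-\alpha$,

$$J=-4g^2\int_0^\infty\chi_1\chi_2\,d\tau+O\!\left[\frac{g^2}{G}\left(\frac{Lr_0}{R}+\frac gG\right)\right].\tag{10}$$

This van der Waals coupling is not exponentially small in $L$, although the coupling to a static field is.

The coupling can be switched off. Give both arrays the same $u$, and fix $v_2=u/4$. Jensen's inequality gives $\beta\ge e^{-v\tau}$, so $\chi_2\ge e^{-u\tau/4}-e^{-u\tau}>0$. For $v_1=u/4$ the leading term of $J$ is then at most $-3.6g^2/u$. In the opposite limit $v_1/u\to\infty$,

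$$\chi_1\to\frac{2}{L+1}e^{-2u\tau(L-1)/(L+1)}-e^{-u\tau}\le-\tfrac12e^{-u\tau},$$

with convergence uniform in $L$, and the leading term is positive. Taking $R$ to be a sufficiently large multiple of $L^2a$ makes the remainder in Eq. (10) negligible at fixed $t_{\max}$. By continuity, $J$ vanishes exactly at some bounded value of $v_1/u$, which is the idle point.

A CPHASE gate consists of lowering $v_1$ to $u/4$, waiting, and retracing the ramp, with $|\int J\,dt|=\pi\hbar/4$. By the adiabatic theorem[16] the evolution follows $h$ and the connection $V^\dagger\dot V$, with corrections inversely proportional to the ramp time. The off-diagonal part of the connection is exponentially small by the argument for Eq. (9). Its diagonal part cancels on retracing. The gate time is of order $\hbar u/g^2$, which is polynomial in $L$. Together with Eq. (7) this gives a universal set.

For $L=5$, $a=10$ nm, $u=0.4$ meV and $R=150$ nm, the leading term gives a gate of about 25 ns, slower than that of Ref. [1]. This figure is only an estimate, since such an $R$ lies outside the range where the remainder was bounded.

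We now turn to decoherence, returning to a single array. Let $W$ be any static real symmetric perturbation with $w=\|W\|_*\le G/4$. The exact splitting of the two lowest levels satisfies

$$\Delta E\le2|\langle\psi_+|W|\psi_-\rangle|+\frac{4w^2}{G}4^{-L}\le3w\,4^{-L}.\tag{11}$$

To prove this, note that both levels lie in $[-w,w]$. Each level $E$ is an eigenvalue of the $2\times2$ matrix $F(E)$, where

$$F(z)=PWP-PWQ\,[Q(H+W-z)Q]^{-1}\,QWP.$$

For $|z|\le w$ the inverse has weighted norm at most $2/G$, by its Neumann series. Equation (8) then gives $|F_{+-}|\le b$, with $b=|\langle\psi_+|W|\psi_-\rangle|+2w^24^{-L}/G$. Since $H+W$ is real, $F_{++}=F_{--}$, so both levels satisfy $|E-F_{++}(E)|\le b$. Finally, $F(z)$ is non-increasing, so $z-F_{++}(z)$ has slope at least one. The levels therefore differ by at most $2b$, which is Eq. (11).

It remains to find $w$ for charge traps. Let $X$ be the position along $\mathbf q$. It is a one-boson operator with zero diagonal and off-diagonal elements of modulus $\rho/2$ in the $b_k$ basis. In the anti-Hermitian part of $4^SX4^{-S}$, these moduli are multiplied by $\sinh\ln4=15/8$ between modes $+$ and $-$, and by $\sinh\ln2=3/4$ otherwise. The row sums are below $3\rho/2$, so for $L$ bosons that part has norm below $3r_0/2$. Using $\|e^{iY}\|\le e^{\|\mathrm{Im}\,Y\|}$,

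$$\|e^{i\mathbf q\cdot\mathbf r}\|_*\le e^{3qr_0/2}.\tag{12}$$

A charge at height $z$ produces a potential in the donor plane whose Fourier transform has modulus $2\pi\kappa e^{-qz}/q$. Moving it by $d$ at heights of at least $D$ changes the transform by at most $2\pi\kappa de^{-qD}$. If $r_0\le D/3$, then

$$w\le n_t\kappa d\int_0^\infty qe^{-qD/2}\,dq=\frac{4n_t\kappa d}{D^2}.$$

The choice $L=\lfloor D/(\sqrt3a)\rfloor$ ensures $r_0\le D/3$ and $4^{-L}\le4e^{-0.8D/a}$. With $u=v$, the stated condition on $D$ ensures $w\le G/4$. Equation (11) now gives Eq. (1).

Traps also modulate the tunnel couplings. Let $T_\gamma$ be the hopping part of $H$ along direction $\gamma$. It consists of one- and two-boson terms, so $\|T_\gamma\|_*\le16L(u+v)$. Modulating it by a plane wave evaluated at the bond midpoints gives $e^{i\mathbf q\cdot\mathbf r/2}T_\gamma e^{i\mathbf q\cdot\mathbf r/2}$, to which Eq. (12) applies. Suppose the relative modulation has Fourier transform bounded by that of the trap potential divided by an energy $E_b$. Then $w$ grows by at most the factor $1+48L(u+v)/E_b$, and the exponent in Eq. (1) is unchanged.

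For comparison with earlier designs we use the noise model of Ref. [7]. This is a random layer of in-plane dipoles $ed$, with density $\nu$ and at height $D$. Working to first order as is done there, Parseval's theorem and Eq. (6) give

$$\langle\Delta E^2\rangle=2\nu\kappa^2d^2\!\int\! d^2q\,e^{-2qD}|f|^{2L}\le4\pi\nu\kappa^2d^2\,\frac{(2L+1)!\,\ell^{2L}}{[2(D-L\ell)]^{2L+2}}.\tag{13}$$

For the $pO$ qubit of size $l_0$, the factor $|f|^L$ is replaced by $(ql_0/2)^2$. For a donor pair of separation $\mathbf R$ it is replaced by $|e^{i\mathbf q\cdot\mathbf R}-1|/2$. Table 1 lists the results.

| Qubit | Donors | rms splitting (neV) |
|---|---|---|
| P–P$^+$, 27 nm apart[1] | 2 | 800 |
| $pO$, $l_0=10$ nm[7] | – | 47 |
| $L=3$ | 10 | ≤ 2.2 |
| $L=4$ | 15 | ≤ 0.34 |
| $L=5$ | 21 | ≤ 0.070 |
| $L=6$ | 28 | ≤ 0.019 |

**Table 1.** First-order splitting from Eq. (13), for an infinite layer with $D=100$ nm, $d=0.1$ nm and $\nu=10^{-3}$ nm$^{-2}$. We take $\kappa=123$ meV nm and $a=10$ nm.

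The 21- and 28-donor qubits couple to this noise over 600 and 2000 times more weakly than the $pO$ qubit. Scaling its 40 ns accordingly gives trap-limited times of about 25 μs and 100 μs, with no sweet spot to leave.

No one-carrier qubit on this lattice can have a better first-order exponent. Consider any two-dimensional subspace on $N$ sites, and let $m_n$ be the traceless part of $P|n\rangle\langle n|P$. In Eq. (13), $2|f|^{2L}$ becomes $\|\sum_ne^{i\mathbf q\cdot\mathbf r_n}m_n\|_{\rm HS}^2$. Its average over the Brillouin zone is $\sum_nP_{nn}^2/2\ge2/N$, since $\sum_nP_{nn}=2$. The zone lies within $q\le q_0=4\pi/(3a)$, so the rms splitting is at least a constant times $N^{-1/2}e^{-q_0D}$. On the other hand $|f|<1$ for $q<q_0$, because $|f|=1$ only at zone corners and their translates. Our qubit therefore attains any decay rate below $q_0$ once $La/D$ is large enough.

Equation (6) also controls phonons that modulate the site energies. One-phonon transitions within the doublet carry the factor $|f|^{2L}\approx(q\ell)^{2L}$ at most. For longitudinal phonons at the 20 μeV splitting of a 50 ps gate, $q\ell\approx0.01$. Thermal excitation out of the doublet is frozen out for $k_BT\ll G$.

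Static noise also enters during gates. Take a single-humped one-qubit pulse of fixed phase, angle at most $\pi$, duration $T\le\hbar/\Delta E$ and peak $\Omega_0$, with $w,\Omega_0\le G/16$. Its infidelity on the perturbed doublet is

$$1-\mathcal F=O\!\left[(\Delta E\,T/\hbar)^2+(w/G)^4+(w\Omega_0/G^2)^2\right].\tag{14}$$

To see this, block-diagonalise $H+W$ by the direct rotation $e^Y$, where $Y$ is block off-diagonal and $\|Y\|=O(w/G)$[15]. The pulse becomes $M+[M,Y]+O(|\Omega|w^2/G^2)$. Because $M$ commutes with $P$, the commutator is purely off-diagonal. One integration by parts against the excited block, which lies at least $G/2$ higher, bounds the leaked amplitude by $O(w\Omega_0/G^2)$. Since $\int|\Omega|\,dt=O(\hbar)$, the error within the doublet has amplitude $O(\Delta E\,T/\hbar+w^2/G^2)$. Squaring gives Eq. (14).

For the two-qubit gate, Eq. (9) shows that noise can only change $J$, up to exponentially small terms. Take $W=sW_C+xW_n$, where $W_n$ is the noise and has weighted norm $w$. By the resolvent series, $J$ is analytic and $O(G)$ for $|s|$ and $|x|$ up to fixed multiples of $G/g$ and $G/w$. Its $s^0$ term vanishes because the qubits are then independent. Its $s^1$ term comes from $V^\dagger W_CV+[h,V^\dagger\partial_sV]$ at $s=0$. The first part has equal diagonal elements, since the perturbed states remain complex conjugates, and the second is $O(g\Delta E/G)$. Cauchy's estimate bounds the $x$ dependence of all higher terms by $O(g^2w/G^2)$.

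Noise therefore adds a two-qubit infidelity $O(w^2/G^2)$, plus exponentially small terms. Gate errors are thus not exponentially small. However, the usual error $(wT/\hbar)^2$, which grows with the gate duration, is absent from both kinds of gate.

Donors cannot be placed perfectly. Suppose each is displaced within the plane, by at most $\eta a$, to a known point $\mathbf r_n'$. We show that if $\eta$ is below a fixed constant, independent of $L$, the array can be retuned to have three properties:

- an exact ground doublet, with positive nearest-neighbour couplings of order $t$;
- a gap of at least $ct/L^3$;
- a form factor $O(e^{-cL})$ for $q\le1/a$.

Here $c$ denotes various positive absolute constants. By the integral in Eq. (13), the first-order coupling of the site energies to traps is then still exponentially small in $\min(L,D/a)$. The proof uses the classical stability of band-limited sampling[17].

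Set $a=1$ and extend the lattice over the plane, undisplaced outside the triangle. Choose a Schwartz function $k$ whose Fourier transform equals the unit cell area for $q\le2$ and vanishes for $q\ge3$. Poisson summation gives $\phi(\mathbf r)=\sum_mk(\mathbf r-\mathbf r_m)\phi(\mathbf r_m)$ for any Schwartz function $\phi$ with spectrum in $q\le2$. The matrix $E_{mn}=k(\mathbf r_n'-\mathbf r_m)-k(\mathbf r_n-\mathbf r_m)$ has absolute row sums $O(\eta)$. Hence $(1+E)x=x^0$, with $x_n^0=\omega^{2(n_1+2n_2)}$, has a solution with $|x_n-x_n^0|=O(\eta)$. For every such $\phi$,

$$\sum_nx_n\phi(\mathbf r_n')=\sum_mx_m^0\phi(\mathbf r_m)=0,\tag{15}$$

because $x^0$ is a plane wave at a zone corner and $q_0>2$.

On the triangle define $\psi(n)\propto\sqrt{x_n}\,e^{-r_n'^2/2L}$, choosing the root near $\omega^{n_1+2n_2}$. For $q\le1$, a smooth cut-off in Fourier space shows that $e^{i\mathbf q\cdot\mathbf r-r^2/L}$ differs from an admissible $\phi$ by $O(e^{-cL}(1+r)^{-3})$. Sites outside the triangle contribute $O(e^{-cL})$. Equation (15) therefore gives $\sum_n\psi(n)^2e^{i\mathbf q\cdot\mathbf r_n'}=O(e^{-cL})$. This is the required form factor between $\psi$ and $\psi^*$. At $q=0$ it also shows that they are orthogonal up to $O(e^{-cL})$.

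For each elementary triangle $\Delta$, let $y_\Delta$ be the real unit vector on its corners with $y_\Delta\cdot\psi=0$. The three phases of $\psi$ are nearly 120° apart and the moduli are comparable, so the entries of $y_\Delta$ can be taken positive and bounded below. The retuned Hamiltonian is $H'=t\sum_\Delta y_\Delta y_\Delta^{T}$. It is non-negative and annihilates $\psi$ and $\psi^*$.

To bound its gap, take a real vector $z$ vanishing on one central bond. On each bond write $z=\mathrm{Re}(\xi\psi)$, which fixes a complex number $\xi$. Two bonds of $\Delta$ meeting at $m$ satisfy $|\xi-\xi'||\psi(m)|=O(|y_\Delta\cdot z|)$. Join the centre to site $n$ by a radial chain of $O(L)$ triangles, along which $|\psi|\ge c|\psi(n)|$. Summing along the chain and applying Cauchy–Schwarz gives $z_n^2=O(L)\,z^TH'z/t$. Summing over the $O(L^2)$ sites and applying min–max gives the gap $ct/L^3$.

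The retuned qubit still has two-axis control. The potential $2\,\mathrm{Re}[\Omega\psi^*(n)/\psi(n)]$ has off-diagonal element $\Omega+O(\eta+e^{-cL})\Omega^*$, and may be used with $|\Omega|$ well below the gap. We have not extended the all-orders bound or the two-qubit gate to displaced arrays.

The demands on a device are considerable. Small dopant arrays have been built by scanning-probe lithography[18], but our scheme needs every site energy and coupling to be set individually. Static tuning errors act as part of $W$ and restore a proportionate dipole coupling. Valley interference must be allowed for in choosing the sites[19], and the $^{31}$P nuclei must be polarised so that their hyperfine shifts are fixed. The model omits further-neighbour tunnelling, out-of-plane displacements and perpendicular magnetic noise. Traps or noisy electrodes within about one spacing of the donors are not suppressed, and the all-orders results assume quasi-static noise. In a register of many qubits, the residual $R^{-6}$ couplings would need to be refocused.

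In conclusion, a single hole in a suitably tuned triangle of donors forms a gapped charge qubit of any chosen multipole order. Its splitting by distant traps is exponentially small to all orders in the noise, and at first order the family reaches the best exponent the lattice allows. It retains 50 ps one-qubit gates and SET readout, and admits a switchable CPHASE gate.

[1] L. C. L. Hollenberg *et al.*, Phys. Rev. B **69**, 113301 (2004).

[2] D. K. L. Oi, S. G. Schirmer, A. D. Greentree and T. M. Stace, Phys. Rev. B **72**, 075348 (2005).

[3] M. Friesen, J. Ghosh, M. A. Eriksson and S. N. Coppersmith, Nat. Commun. **8**, 15923 (2017).

[4] J. V. Koski *et al.*, arXiv:1905.00846.

[5] M. Hentschel, D. C. B. Valente, E. R. Mucciolo and H. U. Baranger, arXiv:0705.3923.

[6] J. Kyriakidis and G. Burkard, arXiv:cond-mat/0606627.

[7] J. H. Caporaletti and J. P. Kestner, arXiv:2411.06058.

[8] J. H. Caporaletti and J. P. Kestner, arXiv:2607.15993.

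[9] D. Culcer, A. L. Saraiva, B. Koiller, X. Hu and S. Das Sarma, Phys. Rev. Lett. **108**, 126804 (2012).

[10] Y. Saleem, P. Potasz and E. M. Hankiewicz, arXiv:2608.05229.

[11] H. Miki, S. Tsujimoto, L. Vinet and A. Zhedanov, Phys. Rev. A **85**, 062306 (2012); S. Bandyopadhyay, A. Chandran and P. J. D. Crowley, arXiv:2510.01306.

[12] C. K. Law, H. Pu and N. P. Bigelow, Phys. Rev. Lett. **81**, 5257 (1998).

[13] S. Omanakuttan *et al.*, PRX Quantum **5**, 020355 (2024).

[14] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[15] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[16] S. Jansen, M.-B. Ruskai and R. Seiler, J. Math. Phys. **48**, 102111 (2007).

[17] R. J. Duffin and A. C. Schaeffer, Trans. Am. Math. Soc. **72**, 341 (1952).

[18] X. Wang *et al.*, Nat. Commun. **13**, 6824 (2022).

[19] X. Hu, B. Koiller and S. Das Sarma, Phys. Rev. B **71**, 235332 (2005).
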